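\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\had}{h}
\title{Asymptotics of the multicolor Hadwiger--Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_{\had}(k;\ell)$ be the least $n$ for which every $\ell$-coloring of the edges of $K_n$ has a monochromatic $K_k$ minor. Norin and Rahman found its asymptotics for three colors. We prove that, as $k,\ell\to\infty$,
\[
\frac{R_{\had}(k;\ell)}{\ell k\sqrt{\ln k}}\longrightarrow
\begin{cases}
1/(2\sqrt{\ln2})=0.60056\ldots&\text{if }\ell\ln\ell=o(\ln k),\\
0.63817\ldots&\text{if }\ln k=o(\ell\ln\ell).
\end{cases}
\]
The first upper bound also holds for every fixed $\ell$, and it is tight up to a factor $1+O(\ell^{-0.475})$. This solves a problem of Axenovich and Steiner asymptotically in the number of colors.
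\end{abstract}

\section{Introduction}

An \emph{$\ell$-decomposition} of $K_n$ is a list $(G_1,\ldots,G_\ell)$ of spanning subgraphs, the \emph{colors}, in which every edge occurs exactly once. The \emph{Hadwiger number} $\had(G)$ is the order of the largest complete minor of $G$. The \emph{Hadwiger--Ramsey number} $R_{\had}(k;\ell)$ is the least $n$ such that every $\ell$-decomposition of $K_n$ has a color with $\had(G_i)\ge k$. Throughout the paper,
\[
m=k\sqrt{\ln k},\qquad \lambda_0=\frac1{2\sqrt{\ln2}}=0.60056\ldots,\qquad
\lambda_1=\max_{0<p<1}\frac p{\sqrt{-\ln(1-p)}}=0.63817\ldots.
\]
The following was known for $k\to\infty$.
\begin{itemize}
\item Thomason~\cite{T} proved that graphs with no $K_k$ minor have average degree at most $(\lambda_1+o(1))m$. As noted in~\cite{AS}, this gives for all $\ell$
\begin{equation}\label{e:T}R_{\had}(k;\ell)\le(\lambda_1+o(1))\ell m.\end{equation}
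\item Axenovich and Steiner~\cite{AS} showed that $R_{\had}(k;2)=(2\lambda_0+o(1))m$, and that \eqref{e:T} is tight if $\ell$ is sufficiently large in terms of $k$. They asked for the asymptotics when $\ell\ge3$ is fixed.
\item Norin and Rahman~\cite{NR} proved that $R_{\had}(k;3)=(1.58149\ldots+o(1))m$. They also report Lean-verified proofs that $R_{\had}(k;\ell)/m$ has a limit $\beta_\ell^{-1}$ for each fixed $\ell$, given by an optimization problem, and that $\beta_4^{-1}=2.1259\ldots$. For five colors they give a construction showing $\beta_5^{-1}\ge2.59$.
\end{itemize}
For fixed $\ell\ge5$ we know of no upper bound better than \eqref{e:T}, while the general lower bound in~\cite{NR}, from a uniformly random coloring, has order $\sqrt\ell\,m$. Our main result closes this gap, and locates the number of colors at which \eqref{e:T} becomes tight.

\begin{thm}\label{t:main}
Let $k\to\infty$ and $\ell=\ell(k)\ge2$.
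\begin{itemize}
\item[(i)] If $\ell\ln\ell=o(\ln k)$, in particular if $\ell$ is fixed, then
\[
(\lambda_0-o(1))(\ell-C\ell^{0.525})\,m\le R_{\had}(k;\ell)\le(\lambda_0+o(1))\,\ell m,
\]
where $C$ is an absolute constant. If $\ell/2-1$ is a prime power, then $C\ell^{0.525}$ can be replaced by $1$.
\item[(ii)] If $\ln k=o(\ell\ln\ell)$, then $R_{\had}(k;\ell)=(\lambda_1+o(1))\,\ell m$.
\end{itemize}
\end{thm}

Thus $\beta_\ell^{-1}\sim\ell/(2\sqrt{\ln2})$ as $\ell\to\infty$, and the leading constant changes when $\ell$ has order $\ln k/\ln\ln k$.

The construction for (i) blows up an affine plane and gives each direction two colors, which share its edges at random. Colorings from affine planes go back to Gy\'arf\'as~\cite{G}. The four- and five-color examples in~\cite{NR} use them with one color per direction and one further spanning color.

For (ii), we want almost all monochromatic components to behave like random graphs of density $0.715\ldots$, the maximizer in the definition of $\lambda_1$. Two colors cannot both have this density on a common large set. We therefore let the components of some colors be determined by independent random labels on the vertices. With enough colors, the resulting unevenness is too fine to help in building a minor.

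\subsection{Tools and the proof outline}

We split Theorem~\ref{t:main} into two lower bounds and an upper bound. In each of them $k\to\infty$.

\begin{thm}\label{t:plane}
If $q\le\ln k$ is a prime power, then $R_{\had}(k;2q+2)\ge(\lambda_0-o(1))(2q+1)m$.
\end{thm}

\begin{thm}\label{t:many}
If $\ln k=o(\ell\ln\ell)$, then $R_{\had}(k;\ell)\ge(\lambda_1-o(1))\ell m$.
\end{thm}

\begin{thm}\label{t:upper}
If $\ell\ge2$ and $\ell\ln\ell=o(\ln k)$, then $R_{\had}(k;\ell)\le(\lambda_0+o(1))\ell m$.
\end{thm}

For large $x$ there is a prime in $[x-x^{0.525},x]$ by~\cite{BHP}, and $R_{\had}(k;\ell)$ is nondecreasing in $\ell$. So these theorems and \eqref{e:T} imply Theorem~\ref{t:main}.

The proofs use two tools, which are established in the appendices. A \emph{$K_t$ model} is a family of $t$ disjoint, connected, pairwise adjacent vertex sets. It is \emph{rooted} at $t$ given vertices if each set contains one of them. Suppose that $V(G)$ is partitioned into \emph{cells}. For vertices $x,y$ in cells $X,Y$, let $p(x,y)$ be the proportion of ordered pairs in $X\times Y$ that are adjacent. Put
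\[
w(x,y)=\min\{3,-\ln(1-p(x,y))\},\qquad w(G)=\sum_{(x,y)\in V(G)^2}w(x,y).
\]
Note that $w(G)\ge2|E(G)|$.

\begin{thm}\label{t:cells}
Fix $\delta,\eps>0$. Let $G$ be a $\delta n$-connected graph on $n\to\infty$ vertices, partitioned into $n^{o(1)}$ cells. If $n$ is large and $t^2\ln n\le(1-\eps)w(G)$, then $G$ has a $K_t$ model rooted at any $t$ given vertices.
\end{thm}

Unrooted versions are due to Thomason~\cite{T} for one cell, and to Norin and Rahman~\cite[Theorem 1.5]{NR} for boundedly many cells. To prove Theorem~\ref{t:upper}, we cut each color into highly connected pieces of order $\Theta(m)$ and apply Theorem~\ref{t:cells} to their common refinement. It has $\ell^{O(\ell)}$ cells, which explains the hypothesis on $\ell$.

For words $x,y\in[q]^d$, let $\nu(x,y)$ be the number of coordinates in which they agree. The \emph{word graph} $G(n,q,d,\psi)$ is generated by giving $n$ vertices independent uniform words in $[q]^d$. Each pair, with words $x$ and $y$, is then independently made a \emph{non-edge} with probability $\psi(\nu(x,y))$.

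\begin{thm}\label{t:words}
Fix $\mu,\eta,\eps>0$ and a nondecreasing $\psi:\{0,1,\ldots\}\to[\eta,1]$ whose mean $\bar\psi$ under the Poisson distribution with parameter $\mu$ is less than $1$. Let $n\to\infty$, $q=(\ln n)^{1+o(1)}$, $\ln n=o(q\ln q)$ and $d=(\mu+o(1))q$. Then for large $n$, with probability at least $1-3/n$,
\[
\had(G(n,q,d,\psi))\le(1+\eps)\,n\sqrt{\frac{\ln(1/\bar\psi)}{\ln n}}.
\]
\end{thm}

This is the bound that Bollob\'as, Catlin and Erd\H os~\cite{BCE} proved for independent edges of the same density. In our case the edges are strongly dependent, and the proof relies on entropy.

\section{Proofs of Theorems~\ref{t:plane} and~\ref{t:many}}

We first record the computation of~\cite{BCE} for unequal edge probabilities; compare~\cite[Lemma B.1]{NR}.

\begin{lem}\label{l:BCE}
Fix $\eps>0$. Let $G$ have at most $k\ln k$ vertices and independent edges with probabilities $p_{xy}$. If the sum of $-\ln(1-p_{xy})$ over ordered pairs of distinct vertices is at most $(1-\eps)m^2$, then $\PP(\had(G)\ge k)\le e^{-k}$ for large $k$.
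\end{lem}

\begin{proof}
A $K_k$ minor gives a partition into $k$ pairwise adjacent sets. For a fixed partition, let $e^{-W_{ab}}$ be the probability that parts $a$ and $b$ are not adjacent. The mean of the $W_{ab}$ is at most $(1-\eps/2)\ln k$. By convexity, all parts are adjacent with probability at most $\exp(-\sum_{a<b}e^{-W_{ab}})\le\exp(-\binom k2k^{-1+\eps/2})$. There are at most $k^{k\ln k}$ partitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Fix $0<\eps<1$. Replace each point of $\mathbb F_q^2$ by $b=\lfloor(1-\eps)\lambda_0(2q+1)m/q^2\rfloor$ vertices, and assign two colors to each of the $q+1$ directions. Independently, each edge between distinct points gets a uniformly random color of their direction, and each edge inside a point gets a uniformly random color among all $2q+2$.

Every monochromatic component lies in a line of the corresponding direction. For one line and one of its colors, the sum in Lemma~\ref{l:BCE} is at most
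\[
b^2\Big(q(q-1)\ln2+q\ln\big(1+\tfrac1{2q+1}\big)\Big)\le\frac{4b^2q^4\ln2}{(2q+1)^2}\le(1-\eps)m^2.
\]
The first inequality is equivalent to $\log_2(1+\frac1{2q+1})\le\frac{3q+1}{(2q+1)^2}$. For $q\ge4$ this follows from $\frac{3q+1}{2q+1}\ge\frac{13}9>\log_2e$. For $q=2,3$ it reads $0.263\ldots\le0.28$ and $0.192\ldots\le0.204\ldots$. By the union bound, some such coloring of $K_{q^2b}$ has no monochromatic $K_k$ minor.
\end{proof}

For the second construction we need a flexible substitute for an affine plane. A family of partitions of a set is an \emph{$a$-cover} if all classes have size at most $a$ and every pair of elements lies in some class.

\begin{lem}\label{l:cover}
If $a\to\infty$ and $N/a\to\infty$, then an $N$-element set has an $a$-cover by $(1+o(1))N/a$ partitions, each with $O(N/a)$ classes.
\end{lem}

\begin{proof}
Take a prime $Q\ge N/a$ with $Q\sim N/a$. It suffices to cover $[a]\times\mathbb F_Q$. For each $t\in\mathbb F_Q$, take the partition into level sets of $(x,y)\mapsto y-tx$. Every pair that remains uncovered lies in a set on which $x\bmod Q$ is constant. There are $\min\{a,Q\}$ such sets, each of size at most $a+Q$. Cut each into $b=O(1+Q/a)=o(Q)$ blocks of size at most $a/2$. Decompose $K_b$ into at most $b$ matchings. Each matching gives one more partition, by merging matched blocks in all these sets at once.
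\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
The hypothesis implies $\ell\ln\ln k/\ln k\to\infty$. So we can choose an integer $q=(\ln k)^{1+o(1)}$ with $\ln k=o(q\ln q)$ and $q=o(\ell)$. Fix $0<\eps<1$, let $p=0.715\ldots$ attain the maximum defining $\lambda_1$, and put
\[
L=-\ln(1-p),\qquad \mu=\frac{1-p}p,\qquad \alpha=\frac{1-p}{1-e^{-\mu}}=0.86\ldots,\qquad \eta=1-e^{-\eps^2L}.
\]
Let $n=\lfloor(1-\eps)m/\sqrt L\rfloor$, $N=qn$ and $d=\lfloor\mu q\rfloor$. We color $K_N$ using three kinds of colors. Each color comes with a vertex partition and is used only inside its classes.
\begin{itemize}
\item The $(1+o(1))q$ \emph{base} colors correspond to an $n$-cover from Lemma~\ref{l:cover}.
\item The $(\eps+o(1))q$ \emph{spare} colors correspond in the same way to an $\lfloor n/\eps\rfloor$-cover.
\item Give the vertices independent uniform words in $[q]^d$. For $c\in[d]$, the \emph{letter} color $c$ corresponds to the partition by the $c$th letter.
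\end{itemize}
Given the words, the edges are colored independently. With probability $\eta$ an edge gets the first spare color covering it. Otherwise, if the words of its ends agree somewhere, then with probability $\alpha$ it gets a uniformly random letter color covering it. In all remaining cases it gets the first base color covering it.

By Lemma~\ref{l:BCE}, a class of a spare color contains a $K_k$ minor in that color with probability at most $e^{-k}$. A base color induces, on each of its classes, a subgraph of a word graph on $n$ vertices with
\[
1-\psi(\nu)=(1-\eta)(1-\alpha\mathbf 1_{\nu\ge1}).
\]
For a letter color $c$, condition on the $c$th letters. By Chernoff's bound, all its classes have size $(1+o(1))n$ with probability at least $1-1/n$. On each class it induces a word graph on the other $d-1$ coordinates, with
\[
1-\psi(\nu)=(1-\eta)\alpha/(\nu+1).
\]
Both functions $\psi$ are nondecreasing with values in $[\eta,1]$. The Poisson mean of $1/(\nu+1)$ is $(1-e^{-\mu})/\mu$, so both satisfy $1-\bar\psi=(1-\eta)p$. By Theorem~\ref{t:words}, each of these graphs has Hadwiger number at most $(1+\eps+o(1))n\sqrt{L/\ln k}<k$ with probability $1-O(1/n)$.

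There are $O(q^2)$ classes in all. Hence $K_N$ has a coloring with $\ell_0=(1/p+\eps+o(1))q$ colors and no monochromatic $K_k$ minor.

Now let $N'=\lfloor(1-\eps)N\ell/\ell_0\rfloor$. Since $\ell/\ell_0\to\infty$, the vertex set of $K_{N'}$ has an $N$-cover by at most $\ell/\ell_0$ partitions. Give each partition its own $\ell_0$ colors, copy the above coloring onto each of its classes, and let every edge keep the first color it receives. This shows
\[
R_{\had}(k;\ell)>N'=(1-o(1))\frac{(1-\eps)^2}{1+\eps p}\,\lambda_1\ell m.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}

In this section $k$ is large, and the \emph{density} of a graph $G$ is $|E(G)|/|V(G)|$. We use the following results, in which $C_0$ and $C_1$ are absolute constants.
\begin{itemize}
\item[(F1)] Every graph of density at least $m$ has a $K_k$ minor~\cite{T}.
\item[(F2)] A bipartite graph with sides $A,B$ and no $K_k$ minor has at most $C_0m\sqrt{|A||B|}+k(|A|+|B|)$ edges~\cite[Theorem 3.2]{NP}.
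\item[(F3)] For every $D>0$, a graph of density $\rho\ge C_1$ has a minor of density at least $D$, or a subgraph of order at most $C_1D^3/\rho^2$ and density at least $\rho^2/(C_1D)$. This is from~\cite{NPS}; see~\cite[Theorem 2.3]{NP}.
\item[(F4)] A graph of density $\rho$ has a $\rho/2$-connected subgraph~\cite{M}.
\item[(F5)] In a $22r$-connected graph, any $r$ disjoint pairs of vertices can be joined by disjoint paths~\cite{BT}.
\item[(F6)] In a $\delta n$-connected graph on $n$ vertices, any two vertices are joined by at least $\delta n/2$ internally disjoint paths with at most $2/\delta$ internal vertices each. This is immediate from Menger's theorem.
\end{itemize}
By (F1) and (F2), if $G$ has $n$ vertices and no $K_k$ minor, then the number of edges meeting a set $X\subseteq V(G)$ is at most
\begin{equation}\label{e:meet}(C_0+1)m\sqrt{|X|n}+kn.\end{equation}

Our first lemma plays the role of~\cite[Lemma 3.2]{NR}, but allows $n/m$ to be unbounded.

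\begin{lem}\label{l:pieces}
For every $\eps>0$ there is $\delta>0$ such that the following holds for large $k$. Every $n$-vertex graph with no $K_k$ minor has disjoint $\delta m$-connected induced subgraphs that together contain all but at most $\eps mn$ edges.
\end{lem}

\begin{proof}
Let $\delta\le\eps/4$, and repeat the following for as long as possible. If a vertex has degree less than $\eps m/2$, delete it. Otherwise, if a component is not $\delta m$-connected, delete from it a separator of size less than $\delta m$, and record the vertex sets of two of the resulting components.

The recorded sets form a laminar family, and each has size at least $\eps m/4$. Every separation increases the number of minimal recorded sets. So there are at most $4n/(\eps m)$ separations, and the separators contain at most $4\delta n/\eps$ vertices in total. For small $\delta$ they meet at most $\eps mn/2$ edges, by \eqref{e:meet}. The other deletions lose at most $\eps mn/2$ edges. The final components are as required.
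\end{proof}

Next we bound the order of these subgraphs. Norin and Postle~\cite{NP} obtained a bound that is weaker by a factor $(\ln k)^{o(1)}$ at this connectivity. We follow the strategy of~\cite{T,NPS,NP}, which links models found in many small dense subgraphs.

\begin{lem}\label{l:size}
For every $\delta>0$ there is $M$ such that, for large $k$, every $\delta m$-connected graph $G$ with no $K_k$ minor has at most $Mm$ vertices.
\end{lem}

\begin{proof}
By (F1), (F3) and (F4), there is $K=K(\delta)\ge1$ such that every subgraph of $G$ of density at least $\delta m/4$ contains an $m/K$-connected subgraph of order at most $Km$. Let $g=\lceil7K\rceil$, and suppose that $G$ has $n>Mm$ vertices, where $M$ is large. It has at least $\delta mn/2$ edges. By \eqref{e:meet}, any $g^2Km$ vertices meet at most $\delta mn/4$ of them. So we can greedily find disjoint $m/K$-connected subgraphs $H_{ab}=H_{ba}$ of order at most $Km$, one for each pair of distinct $a,b\in[g]$.

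Split $[k]$ into $g$ groups of size at most $\lceil k/g\rceil$. For each $i$ in group $a$ and each $b\ne a$, choose an edge $x_{ib}y_{ib}$ of $H_{ab}$, so that all these edges are disjoint. Since $gk=o(m)$, (F5) gives disjoint paths that join the edges belonging to each $i$ into a cycle.

Consider the graphs $H_{ab}$ in turn. For each path meeting $H_{ab}$, replace the segment between its first and last vertices in $H_{ab}$ by a path of length $O(1)$ inside $H_{ab}$. There are $O(k)$ paths, so by (F6) this can be done greedily while keeping them disjoint. In the end, each $H_{ab}$ contains $O(k)$ vertices of the $k$ cycles.

Delete these vertices from $H_{ab}$, except for the chosen $x$-vertices, which will be the roots. The remaining graph $H$ is $m/(2K)$-connected, so with a single cell $w(H)\ge m^2/(4K^2)$. It has at most $2\lceil k/g\rceil\le k/(3K)$ roots. Theorem~\ref{t:cells} gives a complete model in $H$ rooted at them. Adding to each cycle the sets rooted on it, we obtain a $K_k$ model, a contradiction.
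\end{proof}

The next inequality says that the cheapest way to color the edges between two cells is to divide them evenly between two colors. Let $f(p)=\sqrt{\min\{3,-\ln(1-p)\}}$ for $p\in[0,1]$.

\begin{lem}\label{l:ineq}
If $p_1,\ldots,p_\ell,\gamma\ge0$ and $\sum_cp_c=1-\gamma$, then $\sum_cf(p_c)\ge2\sqrt{\ln2}-2\sqrt\gamma$.
\end{lem}

\begin{proof}
As $f(\gamma)\le2\sqrt\gamma$, we may treat $\gamma$ as one more $p_c$ and assume $\gamma=0$. As $3>4\ln2$, we may also assume $f(p_c)^2=-\ln(1-p_c)$ for all $c$. The function $f(p)/p$ decreases on $(0,1/2]$, because $p/(1-p)+2\ln(1-p)\le0$ there. Let $p_1$ be the largest of the $p_c$. If $p_1\le1/2$, then $\sum_cf(p_c)\ge2f(1/2)$, as required. Otherwise $\sum_cf(p_c)\ge f(p_1)+f(1-p_1)$.

The numbers $a=f(p_1)$ and $b=f(1-p_1)$ satisfy $e^{-a^2}+e^{-b^2}=1$. By monotonicity, it remains to show that $e^{-a^2}+e^{-b^2}\ge1$ whenever $a,b\ge0$ and $a+b=2\sqrt{\ln2}$. Write $a,b=(1\pm t)\sqrt{\ln2}$ with $|t|\le1$. Since $\ln\cosh\sqrt z$ is concave in $z\ge0$,
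\[
e^{-a^2}+e^{-b^2}=2^{-t^2}\cosh(2t\ln2)\ge2^{-t^2}(\cosh(2\ln2))^{t^2}=(17/16)^{t^2}\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $\eps>0$, and let $(G_1,\ldots,G_\ell)$ be a decomposition of $K_n$ with no monochromatic $K_k$ minor. We may assume $n\ge\ell m/2$, and $n\le\ell m$ by \eqref{e:T}. Apply Lemma~\ref{l:pieces} to each $G_c$, and call the resulting vertex sets the \emph{pieces} of color $c$. Each color has at most $\ell/\delta$ pieces. Put two vertices in the same cell if they belong to exactly the same pieces. The number of cells is at most $(\ell/\delta+1)^\ell=k^{o(1)}$.

If $x$ and $y$ lie in a common piece of color $c$, let $p_c(x,y)$ be the value of $p(x,y)$ in $G_c$. Otherwise let $p_c(x,y)=0$. Let $P$ be a piece of color $c$. By Lemma~\ref{l:size} we have $\delta m\le|P|\le Mm$, so Theorem~\ref{t:cells} gives $w(G_c[P])\le(1+o(1))m^2$, uniformly over all pieces. By the Cauchy--Schwarz inequality,
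\[
\sum_{x,y\in P}f(p_c(x,y))\le|P|\sqrt{w(G_c[P])}\le(1+o(1))m|P|.
\]
Let $\gamma(x,y)=1-\sum_cp_c(x,y)\ge0$. By Lemma~\ref{l:pieces}, $\sum_{x,y}\gamma(x,y)\le n+2\eps\ell mn\le5\eps n^2$. Summing over all pieces of all colors, and using Lemma~\ref{l:ineq} and concavity, we get
\[
(1+o(1))\ell mn\ge\sum_{x,y}\sum_cf(p_c(x,y))\ge\big(2\sqrt{\ln2}-2\sqrt{5\eps}\big)n^2.
\]
As $\eps$ is arbitrary, $n\le(\lambda_0+o(1))\ell m$.
\end{proof}

\section{Conclusion}

Theorem~\ref{t:main}, combined with~\cite[Proposition 4.1]{NR} for bounded $\ell$, shows that $R_{\had}(k;\ell)\sim\beta_\ell^{-1}m$ throughout the range $\ell\ln\ell=o(\ln k)$. It also shows that this formula fails when $\ln k=o(\ell\ln\ell)$.

Two questions remain open. We have not determined the leading constant when $\ell\ln\ell=\Theta(\ln k)$. We have also not found the exact value of $\beta_\ell$ for any fixed $\ell\ge5$. Our upper bound is attained at $\ell=2$, but by~\cite{NR} it is not attained at $\ell=3,4$. The table gives intervals containing $\beta_\ell^{-1}$. The earlier ones come from \eqref{e:T}, the five-color example of~\cite{NR} and the uniformly random coloring.

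\begin{center}
\begin{tabular}{ccc}
\hline
$\ell$&earlier bounds&with Theorem~\ref{t:main}\\\hline
5&$[2.59,\,3.20]$&$[2.59,\,3.01]$\\
6&$[2.59,\,3.83]$&$[3.00,\,3.61]$\\
8&$[2.73,\,5.11]$&$[4.20,\,4.81]$\\
10&$[3.08,\,6.39]$&$[5.40,\,6.01]$\\
20&$[4.41,\,12.77]$&$[11.41,\,12.02]$\\\hline
\end{tabular}
\end{center}

\appendix

\section{Proof of Theorem~\ref{t:cells}}

As in~\cite{T} and~\cite[Appendix A]{NR}, we first find pairwise adjacent sets and then connect them through a random reservoir. The device of rejected blocks is also Thomason's. In our setting a set is too small to meet every cell, so we draw the sets from a short list of random patterns. Write $\Lambda=w(G)/n^2\in[\delta,3]$.

\subsection{Pairwise adjacent sets}

\begin{lem}\label{l:adjacent}
Fix $0<\xi<\delta/6$, and let $s=\lceil\sqrt{\ln n/(\Lambda-5\xi)}\rceil$. If $S\subseteq V(G)$ and $|S|=o(n)$, then $G-S$ contains $(1-\xi-o(1))n/s$ disjoint, pairwise adjacent sets of size $s$.
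\end{lem}

\begin{proof}
For a vertex $y$, define
\[
\bar w(y)=\frac1n\sum_xw(x,y),\qquad\sigma_0(y)=\frac1n\sum_{x:\,xy\notin E(G)}e^{w(x,y)}.
\]
Since $(1-p(x,y))e^{w(x,y)}\le1$, the mean of $\sigma_0$ is at most $1$. Let $\sigma(y)$ be a multiple of $\xi$ in $[\sigma_0(y)+\xi,\sigma_0(y)+2\xi]$, and let $\rho=\bar w-\ln\sigma$. Then $|\rho|\le M$ for a constant $M=M(\xi)\ge1$. By Jensen's inequality, the mean of $\rho$ is at least $\Lambda-2\xi$.

Put $c=\xi^2/200$ and $\kappa=c\xi/(7M)$. Classify the vertices outside $S$ by their cell and their value of $\sigma$. The classes of size at least $n^{1-\kappa/2}$ are called \emph{blocks}. Their union $V'$ has size $(1-o(1))n$, and $\bar w,\sigma,\rho$ are constant on each block.

For an $s$-tuple $A$ of vertices, let $U(A)$ be the set of vertices with no neighbor in $A$. Say that $A$ \emph{rejects} a block $Y$ if
\[
|U(A)\cap Y|>e^{-s(\rho(Y)-\xi)}|Y|.
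\]
We claim that a uniformly random $A\in(V')^s$ rejects $Y$ with probability at most $e^{-2cs}$, even after conditioning on one entry. Let $A'$ consist of the other entries, so that $U(A)\subseteq U(A')$. The sum $W=\sum_{x\in A'}w(x,y)$ is the same for all $y\in Y$, and by independence
\[
\EE\big[e^W|U(A')\cap Y|\big]\le\sigma(Y)^{s-1}|Y|.
\]
The variable in brackets exceeds $e^{\xi s/3}$ times this bound with probability at most $e^{-\xi s/3}$. By Hoeffding's inequality, $W<(s-1)\bar w(Y)-\xi s/3$ with probability at most $e^{-\xi^2s/72}$. If neither event occurs, then $A$ does not reject $Y$. This proves the claim.

Call $A$ \emph{good} if $\sum_{x\in A}\rho(x)\ge s(\Lambda-3\xi)$ and the blocks it rejects have total size at most $e^{-cs}|V'|$. A uniformly random $A$ is good with probability $1-o(1)$.

A \emph{pattern} is an $s$-tuple of blocks. Choose $P=\lceil n^\kappa\rceil$ patterns, with all entries independent and equal to $Y$ with probability $|Y|/|V'|$. From each pattern draw $u=\lfloor(1-\xi)|V'|/(sP)\rfloor$ tuples of vertices, choosing every entry independently and uniformly from its block. Each tuple is then uniform on $(V')^s$.

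Say that a tuple \emph{spoils} a pattern if it rejects more than $\xi s/M$ of its entries. By the claim and Markov's inequality, a tuple spoils its own pattern with probability $o(1)$. Since $s^2\ge(\ln n)/3$, a good tuple spoils any given other pattern with probability at most $2^se^{-c\xi s^2/M}\le n^{-2\kappa}$. So with probability $1-o(1)$ a given tuple is \emph{useful}, meaning that it is good and spoils none of the $P$ patterns.

Consider two of the tuples, $A$ and $B$, and condition on $A$ and on all patterns. Both can be useful only if the pattern $(Y_1,\ldots,Y_s)$ of $B$ is not spoiled by $A$ and satisfies $\sum_j\rho(Y_j)\ge s(\Lambda-3\xi)$. In that case
\[
\PP(B\subseteq U(A))\le\prod_{j:\,Y_j\text{ not rejected}}e^{-s(\rho(Y_j)-\xi)}\le e^{-s^2(\Lambda-5\xi)}\le\frac1n.
\]

It remains to make the tuples disjoint. Each block is expected to occur at least $n^{\kappa/2}$ times in the patterns. By Chernoff's bound, with probability $1-o(1)$ no block $Y$ is asked for more than $|Y|$ vertices. On this event, draw the vertices without replacement instead. Two tuples involve only $2s$ draws from blocks of size at least $n^{1-\kappa/2}$, so this at most doubles the probability of any event determined by the patterns and two tuples.

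We therefore expect $o(uP)$ tuples that are not useful, and at most $(uP)^2/n=o(uP)$ nonadjacent pairs of useful tuples. Discard the former, and one member of each of the latter. For some outcome, $(1-o(1))uP$ tuples remain.
\end{proof}

\subsection{Making the sets connected}

\begin{proof}[Proof of Theorem~\ref{t:cells}]
Let $r=1/\ln\ln n$, and put each vertex in a set $R$ independently with probability $r$. By (F6) and Chernoff's bound, we can fix an outcome with the following properties:
\begin{itemize}
\item $|R|\le2rn$, and every vertex has at least $\delta rn/2$ neighbors in $R$;
\item any two vertices are joined by at least $\delta r^{2/\delta}n/4$ internally disjoint paths with at most $2/\delta$ internal vertices, all in $R$.
\end{itemize}
Let $S$ consist of $R$ and the $t$ roots. For small enough $\xi$, Lemma~\ref{l:adjacent} gives $t$ disjoint, pairwise adjacent sets of size $s$ outside $S$. Add one root to each, and process the sets in turn.

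Suppose that $o(r^{2/\delta}n)$ vertices of $R$ have been used so far, counting the roots. For any set of vertices, some unused vertex of $R$ is adjacent to at least a $\delta/8$ proportion of it. So we can greedily dominate the current set by $O(\ln s)$ unused vertices of $R$. We then join these vertices by short paths through unused vertices of $R$. The whole process uses $O(t\ln s)=O(n\ln\ln n/\sqrt{\ln n})=o(r^{2/\delta}n)$ vertices of $R$, so it can be completed. The enlarged sets form the required model.
\end{proof}

\section{Proof of Theorem~\ref{t:words}}

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, all in natural units. We use the Gibbs variational inequality
\begin{equation}\label{e:gibbs}
\ln\EE_\PP e^F\ge\EE_\QQ F-D(\QQ\|\PP).
\end{equation}
For $s\times d$ arrays $A,B$ over $[q]$, with rows $A_i$ and $B_j$, let
\[
T(A,B)=\prod_{i,j\in[s]}\psi(\nu(A_i,B_j)).
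\]
This is the probability that two disjoint sets of vertices carrying these words are not adjacent.

A distribution on $[q]^d$ is \emph{balanced} if, in any two distinct coordinates, each pair of letters has probability within $q^{-3}$ of $q^{-2}$. A random word is \emph{$C$-balanced} if its law is pointwise at most $C$ times a balanced distribution. This property is preserved by taking mixtures.

\subsection{Arrays of high entropy}

\begin{lem}\label{l:core}
Fix $C$, and fix $\mu,\eta,\psi$ as in Theorem~\ref{t:words}. Let $q\to\infty$, $d=(\mu+o(1))q$ and $s=q^{1/2+o(1)}$. Let $A,B$ be independent random $s\times d$ arrays over $[q]$, each with entropy $(1-o(1))sd\ln q$ and with all rows $C$-balanced. Then $\EE T(A,B)\ge(\bar\psi-o(1))^{s^2}$.
\end{lem}

\begin{proof}
We construct a coupling of $A$ and $B$ that favors agreements, and then apply \eqref{e:gibbs}.

\medskip\noindent\emph{Step 1: conditioning.}
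We use the entropy increment idea of Tao~\cite{Tao}. Among finite-valued random variables $Z$ jointly distributed with $A$, choose one for which
\begin{equation}\label{e:potential}
\frac1{sd^2}\sum_{i\in[s]}\sum_{c,c'\in[d]}I(A_{ic},A_{ic'};Z)-q^{-5/4}I(A;Z)
\end{equation}
is within $1/q$ of its supremum. The supremum is nonnegative and the first term is at most $2\ln q$. Hence $I(A;Z)\le q^{5/4+o(1)}=o(sd)$. Let $\PP$ be the law of $(A,Z,B)$ in which $B$ is independent of $(A,Z)$.

\medskip\noindent\emph{Step 2: the coupling.}
For $0\le c\le d$, let $u_c(v)=\EE\psi(v+\mathrm{Bin}(d-c,1/q))$. Let $N_{ijc}$ count the agreements of $A_i$ and $B_j$ in the first $c$ coordinates. For $c\ge1$ put
\[
h_{ijc}=\frac{u_c(N_{ij,c-1}+1)}{u_c(N_{ij,c-1})}-1\in[0,1/\eta].
\]
Set $\theta=q^{-0.99}$ and $\zeta=s\theta/\eta=q^{-0.49+o(1)}$.

We define a law $\QQ$ by sampling $(A,Z)$ as under $\PP$, and then sampling the entries $B_{jc}$ in lexicographic order. Suppose that we have reached $(j,c)$, and let $\mathcal F$ consist of $Z$ and the earlier entries of $B$. For $x\in[q]$ put
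\[
b_{jc}(x)=\PP(B_{jc}=x\mid\mathcal F),\qquad a_{ijc}(x)=\QQ(A_{ic}=x\mid\mathcal F).
\]
Call $(i,j,c)$ \emph{active} if $b_{jc}(A_{ic})\le\theta$ and $a_{ijc}(A_{ic})\le\theta$. Suppressing the indices $j,c$, define
\begin{align*}
g(x)&=\sum_{i\text{ active},\ A_{ic}=x}h_{ijc},&\bar g(x)&=\EE_\QQ[g(x)\mid\mathcal F],\\
\gamma&=\sum_xb(x)g(x),&\bar\gamma&=\sum_xb(x)\bar g(x)=\EE_\QQ[\gamma\mid\mathcal F].
\end{align*}
By the definition of an active triple, $\bar g(x)$, $\gamma$ and $\bar\gamma$ lie in $[0,\zeta]$. Given $A$ and $\mathcal F$, let $B_{jc}=x$ with probability $b(x)r(x)$, where
\[
r(x)=1+g(x)+z(x),\qquad z(x)=\bar\gamma-\gamma-\bar g(x).
\]
This is a probability distribution, since $r\ge1-2\zeta$ and $\sum_xb(x)z(x)=-\gamma$. Moreover $\EE_\QQ[r(x)\mid\mathcal F]=1$. So $(Z,B)$, like $(A,Z)$, has the same law under $\PP$ and $\QQ$.

We have $r=O(s)$ and $\sum_xb(x)|r(x)-1|\le4\zeta$. Therefore
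\begin{equation}\label{e:KL}
I_\QQ(A;B\mid Z)=D(\QQ\|\PP)=\sum_{j,c}\EE_\QQ\sum_xb(x)r(x)\ln r(x)=O(sd\zeta\ln q)\le q^{1.01+o(1)}.
\end{equation}
Compare $Z$ with the variable $(Z,B)$, taken under $\QQ$, in \eqref{e:potential}. By the chain rule, the average of $I_\QQ(A_{ic},A_{ic'};B\mid Z)$ over $i,c,c'$ is at most $q^{-0.24+o(1)}$. This information is the relative entropy of the $\QQ$-law of $(A_{ic},A_{ic'},Z,B)$ with respect to its $\PP$-law. If $\Delta_{icc'}$ is the total variation distance between these laws, Pinsker's inequality gives
\begin{equation}\label{e:TV}
\frac1{sd^2}\sum_{i,c,c'}\Delta_{icc'}\le q^{-0.1}.
\end{equation}

\medskip\noindent\emph{Step 3: the gain.}
Since $u_{c-1}(v)=(1-1/q)u_c(v)+u_c(v+1)/q$, telescoping $\ln u_c(N_{ijc})$ gives
\[
\ln\psi(N_{ijd})=\ln u_0(0)+\sum_c\Big(\mathbf 1_{A_{ic}=B_{jc}}\ln(1+h_{ijc})-\ln(1+h_{ijc}/q)\Big).
\]
As all $h_{ijc}$ are nonnegative, it follows that
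\[
\ln T(A,B)\ge s^2\ln u_0(0)+\sum_{j,c}\ln(1+g_{jc}(B_{jc}))-\frac1q\sum_{i,j,c}h_{ijc}.
\]
For each $(j,c)$ we have $r\ln\frac r{1+g}\le\frac{rz}{1+g}\le z+z^2$, and $\sum_xb(x)z(x)^2\le2\zeta(\gamma+2\bar\gamma)$. Hence
\[
\EE_\QQ\sum_xb(x)r(x)\ln\frac{1+g(x)}{r(x)}\ge(1-6\zeta)\EE_\QQ\gamma.
\]
Let $\tau_{ijc}=b_{jc}(A_{ic})$ if $(i,j,c)$ is active, and $\tau_{ijc}=0$ otherwise, so that $\gamma=\sum_ih_{ijc}\tau_{ijc}$. By \eqref{e:gibbs} and the formula for $D(\QQ\|\PP)$ in \eqref{e:KL},
\[
\ln\EE_\PP T\ge s^2\ln u_0(0)+\EE_\QQ\sum_{i,j,c}h_{ijc}\big((1-6\zeta)\tau_{ijc}-1/q\big).
\]
Since $u_0(0)\to\bar\psi$, $\zeta\to0$ and $\sum h_{ijc}/q=O(s^2)$, it remains to prove
\begin{equation}\label{e:goal}
\EE_\QQ\sum_{i,j,c}h_{ijc}(\tau_{ijc}-1/q)=o(s^2).
\end{equation}

\medskip\noindent\emph{Step 4: inactive triples.}
If $X$ takes values in $[q]$ and $\pi$ is its conditional law given $Y$, then
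\[
\ln q-H(X\mid Y)=\EE\ln(q\pi(X))\ge\PP(\pi(X)>\theta/2)\ln(q\theta/2)-1.
\]
Let $b'_{jc}(x)=b_{jc}(x)\mathbf 1_{b_{jc}(x)\le\theta}$. Let $a_{ic}$ be the law of $A_{ic}$ given $Z$, and let $E_{ic}$ be the event $a_{ic}(A_{ic})>\theta/2$. Both $H(B)$ and $H(A\mid Z)$ are $(1-o(1))sd\ln q$. So the last inequality, with the chain rule and subadditivity of entropy, yields
\begin{equation}\label{e:spread}
\sum_{j,c}\EE\Big[1-\sum_xb'_{jc}(x)\Big]=o(sd),\qquad\sum_{i,c}\PP(E_{ic})=o(sd).
\end{equation}
The first expectation is the same under $\PP$ and $\QQ$.

Put $\tau'_{ijc}=b'_{jc}(A_{ic})\in[\tau_{ijc},\theta]$. If $\tau'_{ijc}\ne\tau_{ijc}$, then $E_{ic}$ or the event $F_{ijc}=\{a_{ijc}(A_{ic})>2a_{ic}(A_{ic})\}$ occurs. Conditioning on $\mathcal F$ shows that $\QQ(F_{ijc})\ge2\PP(F_{ijc})$, so $\QQ(F_{ijc})\le2\Delta_{icc'}$ for every $c'$. Also $\EE_\PP[\tau'_{ijc}\mid A,Z]\le2C/q$, since $B_j$ is $C$-balanced. By \eqref{e:TV} and \eqref{e:spread},
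\begin{equation}\label{e:inactive}
\EE_\QQ\sum_{i,j,c}(\tau'_{ijc}-\tau_{ijc})\le\frac{2Cs}q\sum_{i,c}\PP(E_{ic})+O(s^2d\theta q^{-0.1})=o(s^2).
\end{equation}

\medskip\noindent\emph{Step 5: partial sums.}
Let $\phi_{jc}(x)=b'_{jc}(x)-\frac1q\sum_yb'_{jc}(y)$. This function is determined by $B$ and has sum zero. It satisfies $|\phi_{jc}|\le\theta$ and $\sum_x|\phi_{jc}(x)|\le2$. Under $\PP$, the row $A_i$ is $C$-balanced and independent of $B$. So for every $t\le d$,
\[
\EE_\PP\Big(\sum_{c\le t}\phi_{jc}(A_{ic})\Big)^2\le C(d\theta^2+4d^2q^{-3})=o(1).
\]
Expand the square and apply \eqref{e:TV}. Passing from $\PP$ to $\QQ$ changes the average of the left side over $i,j$ by $O(d^2\theta^2q^{-0.1})=o(1)$. Together with \eqref{e:spread} and \eqref{e:inactive}, this shows that the sums $S_{ij}(t)=\sum_{c\le t}(\tau_{ijc}-1/q)$ satisfy $\sum_{i,j}\EE_\QQ|S_{ij}(t)|=o(s^2)$, uniformly in $t$.

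The function $S_{ij}(t)+t/q$ is nondecreasing in $t$. So for fixed $\xi>0$, the maximum of $|S_{ij}|$ is within $\xi$ of its maximum over a grid of $O(1/\xi)$ values of $t$. Thus
\[
\sum_{i,j}\EE_\QQ\max_t|S_{ij}(t)|=o(s^2).
\]
Finally, the sequences $u_c(N_{ij,c-1})$ and $u_c(N_{ij,c-1}+1)$ lie in $[\eta,1]$ and decrease by at most $1/q$ at each step. Hence they have total variation $O(1)$ in $c$, and so does $h_{ijc}$. Summation by parts now gives \eqref{e:goal}.
\end{proof}

\subsection{From arrays to minors}

The sets of a model may depend on the words in an arbitrary way. We show that two of them are nevertheless almost independent once a few others are revealed. This is the conditioning trick used in correlation rounding~\cite{RT}.

\begin{proof}[Proof of Theorem~\ref{t:words}]
We may assume $\eps\le1$. Let $L=\ln(1/\bar\psi)$,
\[
s=\left\lfloor\frac{\sqrt{\ln n/L}}{1+\eps/2}\right\rfloor,\qquad t=\left\lceil\frac{\eps n}{4s}\right\rceil,
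\]
and fix $\delta>0$ with $(1+\eps/2)^{-2}<1-5\delta$. Note that $s=q^{1/2+o(1)}$. A \emph{system} is a sequence of $t$ $s$-tuples formed from $ts$ distinct vertices.

In any model, at most $n/(s+1)\le(1+\eps/2)n\sqrt{L/\ln n}$ sets have more than $s$ vertices. So a model that violates the theorem has at least $t$ sets of size at most $s$. Padding them with other vertices gives a system of pairwise adjacent tuples. We show that such a system is unlikely to exist.

By Chernoff's bound, the empirical distribution of the $n$ words is balanced with probability at least $1-1/n$. Call the assignment of words \emph{bad} if this distribution is balanced and, for some system, the average of $T$ over its pairs of tuples is at most $n^{-1+3\delta}$. If the assignment is balanced and not bad, then a pairwise adjacent system exists with probability at most $n^n\exp(-\binom t2n^{-1+3\delta})\le1/n$. It therefore suffices to show that the assignment is bad with probability at most $1/n$.

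Suppose otherwise, and condition on its being bad. Choose a system witnessing this. Permute its tuples, and the entries of each tuple, independently and uniformly at random. The resulting arrays of words $A^1,\ldots,A^t$ are exchangeable. By the union bound over systems, each value of this sequence has probability at most $n^{ts+1}q^{-tsd}$. Put $H_r=H(A^{r+1}\mid A^1,\ldots,A^r)$. Then
\[
\sum_{r=0}^{t-1}(sd\ln q-H_r)\le(ts+1)\ln n,\qquad
H_r-H_{r+1}=I(A^{r+1};A^{r+2}\mid A^1,\ldots,A^r)\ge0.
\]
Since $0\le H_r\le sd\ln q=n^{o(1)}$, there is $r\le n^{1-\delta}$ such that $W=(A^1,\ldots,A^r)$ satisfies
\[
I(A^{r+1};A^{r+2}\mid W)\le n^{-1+2\delta}.
\]
As $H_r$ is nonincreasing and $r=o(t)$, we also have $sd\ln q-H_r\le2s\ln n$.

Let $\pi_W$ be the common conditional law of $A^{r+1}$ and $A^{r+2}$ given $W$. With probability at least $1/2$, its entropy is at least
\[
sd\ln q-4s\ln n=(1-o(1))sd\ln q.
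\]
This is where we use $\ln n=o(q\ln q)$. Given all the words, the chosen system and the first $r$ tuples, each row of $A^{r+1}$ is the word of a uniformly random vertex from a set of size $(t-r)s\ge\eps n/8$. Taking mixtures, we see that all rows are $(8/\eps)$-balanced under $\pi_W$.

Let $\QQ$ be the law of $(W,A^{r+1},A^{r+2})$. Let $\PP$ be the law in which, given $W$, the two arrays are independent samples from $\pi_W$. Lemma~\ref{l:core} gives
\[
\EE_\PP T\ge\tfrac12(\bar\psi-o(1))^{s^2}\ge\tfrac12n^{-1+5\delta}.
\]
Apply \eqref{e:gibbs} with $F=-T$. Since $e^{-T}\le1-T/2$, we obtain
\[
\EE_\QQ T\ge\tfrac12\EE_\PP T-D(\QQ\|\PP)\ge\tfrac14n^{-1+5\delta}-n^{-1+2\delta}>n^{-1+3\delta}.
\]
But $\EE_\QQ T$ is the expected average of $T$ over the pairs of the witnessing system, which is at most $n^{-1+3\delta}$. This contradiction completes the proof.
\end{proof}

\end{document}
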